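\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The double sphere liquid drop without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino, Frank and Musso showed by a gluing construction that, for every small volume $V$, the liquid drop energy has a critical point close to two balls of volume $V/2$ joined by a catenoidal neck of radius comparable to $V^{4/3}$. We give a short proof of their theorem. In a complex variable due to Kenmotsu, the meridian of a surface of revolution obeys a linear equation that stays regular as the neck closes. One application of Schauder's fixed point theorem then produces the lobes and the neck together, at the prescribed volume.
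\end{abstract}

\maketitle

\section{Introduction}

In Gamow's liquid drop model \cite{Gamow}, a nucleus is a set $\Omega\subset\R^3$ of given volume $V$, with energy
\[
\mathcal E(\Omega)={\rm Per}(\Omega)+\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|}.
\]
A smooth bounded domain is a critical point of $\mathcal E$ at fixed volume exactly when
\begin{equation}\label{EL}
H_{\partial\Omega}(x)+\int_\Omega\frac{dy}{|x-y|}=\lambda,\qquad x\in\partial\Omega,
\end{equation}
for some constant $\lambda$. Here $H_{\partial\Omega}$ is the sum of the principal curvatures, equal to $2$ for the unit ball.

Chodosh and Gianocca \cite{CG} proved that minimizers, when they exist, are balls. Equation \eqref{EL} has many other solutions, among them the tori of Ren and Wei \cite{RW} and the Delaunay-like necklaces of del Pino, Musso and Z\'u\~niga \cite{dPMZ}.

The solutions relevant to fission are those of Bohr and Wheeler \cite{BW}, who predicted a family that leaves the ball at $V=10$ and degenerates to two touching balls as $V\to0$. The bifurcation at $V=10$ was established by Frank \cite{Frank}, and the family has been followed numerically, for instance by Xu and Du \cite{XuDu}. Solutions with the expected shape for small $V$ were first constructed by del Pino, Frank and Musso \cite[Theorem~1]{dPFM}. Our aim is to give a short, self-contained proof of their result, which we state with its asymptotics written out.

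\begin{theorem}[Main Theorem]\label{thm:main}
There is $V_0>0$ such that for each $V\in(0,V_0)$ equation \eqref{EL} is solved by a bounded domain $\Omega_V$ of volume $V$ with smooth embedded boundary. This domain is invariant under rotations about the $x_3$-axis and under $x_3\mapsto-x_3$. It has a single neck: as $|x_3|$ grows, the radius of the horizontal sections increases from a value $\ell_V>0$ to a maximum and then decreases to zero. As $V\to0$, the following hold.
\begin{enumerate}
\item Each lobe $\partial\Omega_V\cap\{\pm x_3>0\}$ is a smooth normal graph of height $o(R_V)$ over a sphere of radius $R_V$, less a cap of angular radius $O(V)$ at the neck, where
\[
\frac{4\pi}{3}R_V^3=\frac V2+o(V).
\]
Moreover, $R_V^{-1}\partial\Omega_V\to\partial B_1(e_3)\cup\partial B_1(-e_3)$ in $C^\infty_{\rm loc}(\R^3\setminus\{0\})$.
\item The surfaces $\ell_V^{-1}\partial\Omega_V$ converge in $C^\infty_{\rm loc}(\R^3)$ to the catenoid $\{x_1^2+x_2^2=\cosh^2x_3\}$.
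\item The radius of the neck is
\[
\ell_V=\frac1{24}\Big(\frac3\pi\Big)^{1/3}V^{4/3}\,(1+o(1)).
\]
\end{enumerate}
\end{theorem}

We work with a scale-invariant form of \eqref{EL}, namely
\begin{equation}\label{main}
H_{\partial E}+V\,U_E=\lambda\quad\text{on }\partial E,
\qquad\text{where}\quad U_E(x):=\frac1{|E|}\int_E\frac{dy}{|x-y|}.
\end{equation}
If $E$ solves \eqref{main}, then so does every dilate $tE$, with the same $V$ and with $\lambda/t$ in place of $\lambda$. The dilate of volume $V$ solves \eqref{EL}. Thus the volume constraint disappears, and we may fix the scale by requiring that the meridian have length $\pi$ from the neck to the pole.

The main tool is an observation of Kenmotsu \cite{Kenmotsu}. If $(r(s),z(s))$ is the meridian of a surface of revolution, parametrized by arclength, and $H(s)$ is the mean curvature, then $Z=r\,(r'+iz')$ satisfies the linear equation
\[
Z'=1+iHZ.
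\]
The unit sphere corresponds to the circle $Z=e^{is}\sin s$, which passes through the origin. The catenoid of neck radius $a$ corresponds to the line $Z=s+ia$. In general, a thin neck is a place where $Z$ narrowly misses the origin, and the equation has no singularity there. So in the variable $Z$ the desired surface is a \emph{regular} perturbation of two tangent spheres. What has to be checked is that the Coulomb term moves $Z$ to the correct side of the origin, and this comes down to the sign of one elementary integral.

The proof in \cite{dPFM} is a gluing construction in the tradition of Kapouleas \cite{Kapouleas}; see also Butscher \cite{Butscher} for chains of spheres with prescribed mean curvature. It matches a corrected catenoid with two spheres, inverts the Jacobi operator on each piece, and solves a coupled system by Lyapunov--Schmidt reduction. None of these steps is needed here. What the two proofs share is the balance between surface tension at the neck and Coulomb repulsion, which gives the constant in (3) and is computed in \cite{dPFM}. We obtain it from the exact identity \eqref{flux}, a version of the classical flux formula for constant mean curvature surfaces \cite{KKS}. The arclength description of Delaunay surfaces, which is the case of constant $H$ above, was recently used by Averkiou, del Pino and Musso \cite{AdPM} to study a coefficient in the construction of \cite{dPMZ}. Theorem~\ref{thm:main} makes no uniqueness claim, and we do not prove that our domains coincide with those of \cite{dPFM}.

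\subsection{Scheme of the proof}

Section~\ref{sec:meridian} shows how to recover a closed surface from $Z$. In Section~\ref{sec:balance} we replace the potential along the meridian by a given function $u$, and choose $\lambda$ so that $H=\lambda-Vu$ is the mean curvature of an embedded dumbbell. In Section~\ref{sec:fixed} we find a $u$ that equals the potential of its own dumbbell, which solves \eqref{main}. Section~\ref{sec:shape} derives (1)--(3), using an interior regularity estimate that is proved in the appendix. The only results we quote are Newton's formula for the potential of a ball, Schauder's fixed point theorem, and the linear interior Schauder estimates.

\subsection{Notation}

Points of $\R^3$ are written $x=(x',x_3)$. The open ball of radius $\rho$ about $x$ is $B_\rho(x)$, and $D_\rho=\{|x'|<\rho\}\subset\R^2$. Surfaces $\Sigma_V$ converge to $\Sigma$ in $C^k_{\rm loc}(O)$ if they eventually avoid each compact subset of $O\setminus\Sigma$ and if, near each point of $\Sigma\cap O$, they are eventually single graphs over the tangent plane that converge in $C^k$ to the graph describing $\Sigma$.

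\section{Construction of a domain from its mean curvature}\label{sec:meridian}

Let $H:[0,\pi]\to\R$ be continuous. The linear problem
\begin{equation}\label{ode}
Z'=1+iHZ,\qquad Z(\pi)=0,
\end{equation}
has the unique solution
\begin{equation}\label{Z}
Z(s)=-\int_s^\pi\exp\Big(-i\int_s^tH(\tau)\,d\tau\Big)\,dt.
\end{equation}
We always write $Z=X+iY$ and $r=|Z|$. It follows from \eqref{ode} that
\begin{equation}\label{XY}
Y'=HX,\qquad (r^2)'=2X.
\end{equation}
Whenever $Y>0$ on $(0,\pi)$, we define
\begin{equation}\label{defE}
\begin{gathered}
z(s)=\int_0^s\frac{Y(t)}{r(t)}\,dt,\qquad \gamma(s)=(r(s),0,z(s)),\\
E=\big\{x\in\R^3:\ |x'|<r(s)\text{ and }|x_3|=z(s)\text{ for some }s\in[0,\pi)\big\}.
\end{gathered}
\end{equation}
For $H\equiv2$ these formulas give two tangent balls:
\begin{equation}\label{limit}
Z_0(s)=e^{is}\sin s,\qquad \gamma_0(s)=(\sin s,0,1-\cos s),\qquad E_0=B_1(e_3)\cup B_1(-e_3).
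\end{equation}
The next lemma is Kenmotsu's representation, together with conditions under which the surface closes up.

\begin{lemma}\label{lem:surface}
Suppose that $X(0)=0$ and that $Y>0$ on $[0,\pi)$. Then $E$ is a bounded domain whose boundary is an embedded $C^2$ surface. The curve $\gamma$ belongs to $C^2([0,\pi])$ and has unit speed, and $H_{\partial E}(\gamma(s))=H(s)$.
\end{lemma}

\begin{proof}
On $[0,\pi)$ write $Z=re^{i\theta}$ with $0<\theta<\pi$. Equation \eqref{ode} becomes $r'+ir\theta'=e^{-i\theta}+iHr$. Together with the definition of $z$, this gives
\begin{equation}\label{theta}
r'=\cos\theta,\qquad z'=\sin\theta,\qquad \theta'=H-\frac{\sin\theta}{r}=H-\frac{Y}{r^2}.
\end{equation}
So $\gamma$ is a unit speed $C^2$ curve on $[0,\pi)$, with $r>0$ and $z'>0$, and it generates an embedded surface of revolution. The principal curvatures of this surface are $\theta'$ and $\sin\theta/r$, and their sum is $H$. It remains to examine the endpoints.

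At $s=0$ we have $\theta=\pi/2$. Hence $r$ is a $C^2$ function of $z\ge0$ with zero derivative at $z=0$, and its even extension is $C^2$.

As $s\to\pi$ we have $Z(s)=(s-\pi)(1+o(1))$, so $\theta\to\pi$. By \eqref{XY} and l'H\^opital's rule, $Y/r^2\to H(\pi)/2$. Thus $\theta'$ has a limit, and $\gamma$ is $C^2$ up to $s=\pi$. Near the pole, the surface is therefore a graph $x_3=g(|x'|)$ with $g\in C^2$ and $g'(0)=0$. Such a graph is of class $C^2$.
\end{proof}

\section{The balancing identity and the choice of the parameter $\lambda$}\label{sec:balance}

\subsection{The admissible set}

By Newton's theorem \cite[Theorem~9.7]{LiebLoss}, $U_{B_1(p)}(x)=|x-p|^{-1}$ for $|x-p|\ge1$. The potential of $E_0$ along its meridian is therefore
\[
u_0(s):=U_{E_0}(\gamma_0(s))=\frac12+\frac1{2\sqrt{5-4\cos s}}.
\]
Since $\int_0^\pi\sin s\cos s\,ds=0$, the substitution $t=\sqrt{5-4\cos s}$ gives
\begin{equation}\label{twelve}
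\int_0^\pi u_0(s)\sin s\cos s\,ds=\frac1{16}\int_1^3(5-t^2)\,dt=\frac1{12}.
\end{equation}
We shall look for the potential of the solution in
\[
K=\Big\{u\in C([0,\pi]):\ \|u-u_0\|_\infty\le\tfrac1{24},\ \ u\text{ is $3$-Lipschitz}\Big\}.
\]
This set contains $u_0$, is convex, and is compact in $C([0,\pi])$. Because $\int_0^\pi|\sin s\cos s|\,ds=1$,
\begin{equation}\label{positive}
\int_0^\pi u(s)\sin s\cos s\,ds\ge\frac1{24}\qquad\text{for all }u\in K.
\end{equation}

\subsection{Opening the neck}

In the following proposition all error terms are uniform in $u\in K$.

\begin{proposition}\label{prop:local}
There is $V_1>0$ such that for each $(V,u)\in[0,V_1]\times K$ there is exactly one $\lambda\in[\frac32,\frac52]$ for which the solution of \eqref{ode} with
\[
H=\lambda-Vu
\]
satisfies $X(0)=0$. This $\lambda$ depends continuously on $(V,u)$, and the following hold.
\begin{enumerate}
\item[(a)] $\|H-2\|_\infty+\|Z-Z_0\|_{C^1([0,\pi])}=O(V)$.
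\item[(b)] $\displaystyle a:=Y(0)=V\int_0^\pi u(s)\sin s\cos s\,ds+O(V^2)$.
\item[(c)] There is $s_*=\frac\pi2+O(V)$ such that $X>0$ on $(0,s_*)$ and $X<0$ on $(s_*,\pi)$.
\item[(d)] If $V>0$, then $Y>0$ on $[0,\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Z},
\[
X(0)=-\int_0^\pi\cos\Big(\lambda t-V\int_0^tu(\tau)\,d\tau\Big)\,dt.
\]
As a function of $\lambda\in[\frac32,\frac52]$, this is within $O(V)$ of $-\sin(\pi\lambda)/\lambda$ in the $C^1$ norm. The latter function vanishes only at $\lambda=2$, and that zero is simple. For small $V$, therefore, $X(0)$ has exactly one zero $\lambda$, and $\lambda=2+O(V)$. The zero depends continuously on $(V,u)$ because it is unique and $X(0)$ is continuous in $(\lambda,V,u)$. Now (a) follows from \eqref{Z} and \eqref{ode}.

By \eqref{XY} we have $(Y-\frac\lambda2r^2)'=-VuX$. Integrating, and using $Z(0)=ia$ and $Z(\pi)=0$, we obtain the balancing identity
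\begin{equation}\label{flux}
a-\frac\lambda2a^2=V\int_0^\pi uX\,ds.
\end{equation}
By (a), $a=O(V)$ and $X=\sin s\cos s+O(V)$. This proves (b).

The zeros $0,\frac\pi2,\pi$ of $\sin s\cos s$ are simple. By (a), for small $V$ the function $X$ is strictly monotone in a fixed neighborhood of each of them, and has the sign of $\sin s\cos s$ elsewhere. Since $X(0)=X(\pi)=0$, we get (c).

Finally, $Y'=HX$ with $H>0$. So $Y$ increases strictly on $[0,s_*]$, starting from $a$, and decreases strictly on $[s_*,\pi]$, ending at $0$. By (b) and \eqref{positive}, $a>0$ for small $V>0$. This proves (d).
\end{proof}

\section{Solving the nonlocal problem}\label{sec:fixed}

We need two elementary facts about the potential.

\begin{lemma}\label{lem:potential}
Let $E,E_n\subset\R^3$ be bounded sets of positive measure. If $|E|\ge4\pi/3$, then $U_E$ is $3$-Lipschitz. If $|E_n\triangle E|\to0$, then $U_{E_n}\to U_E$ uniformly on $\R^3$.
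\end{lemma}

\begin{proof}
If $|A|=\frac{4\pi}3\rho^3$, comparison with the ball $B_\rho(x)$ gives
\[
\int_A\frac{dy}{|x-y|^2}\le4\pi\rho,\qquad \int_A\frac{dy}{|x-y|}\le2\pi\rho^2.
\]
The first bound with $A=E$ gives $|\nabla U_E|\le3\rho^{-2}$. The second with $A=E_n\triangle E$ gives the uniform convergence.
\end{proof}

To each $(V,u)\in[0,V_1]\times K$, Proposition~\ref{prop:local} and \eqref{defE} associate a curve $\gamma$ and a set $E$. For $V=0$ these are $\gamma_0$ and $E_0$, whatever $u$ is. We define
\[
T_V(u):=U_E\circ\gamma\in C([0,\pi]).
\]

\begin{proposition}\label{prop:fixed}
For every small $V>0$, the map $T_V$ has a fixed point $u_V\in K$. The associated domain $E_V$ has embedded $C^2$ boundary and solves \eqref{main}. As $V\to0$, its meridian converges uniformly to $\gamma_0$, and its volume and neck radius satisfy
\begin{equation}\label{asymp}
|E_V|\to\frac{8\pi}3,\qquad a=\frac V{12}\,(1+o(1)).
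\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. Continuity.} We show that $\gamma$, $|E|$ and $T_V(u)$ depend continuously on $(V,u)\in[0,V_1]\times K$. Let $(V_n,u_n)\to(V,u)$. Then $\lambda_n\to\lambda$, so $Z_n\to Z$ uniformly by \eqref{Z}. The functions $z_n'=Y_n/r_n$ are bounded by $1$ and converge pointwise to $z'$ on $(0,\pi)$, where $r>0$. By dominated convergence, $\gamma_n\to\gamma$ uniformly.

For $|t|<z(\pi)$, the section of $E$ at height $t$ is the disc of radius $r(z^{-1}(|t|))$. Since $z$ is strictly increasing, the corresponding radii for $E_n$ converge to this one. For $|t|>z(\pi)$, the sections of $E$ and $E_n$ are empty for large $n$. All the sets lie in a fixed ball, so $|E_n\triangle E|\to0$. By Lemma~\ref{lem:potential} and the continuity of $U_E$, we conclude that $U_{E_n}\circ\gamma_n\to U_E\circ\gamma$ uniformly.

\smallskip
\noindent\textbf{Step 2. The fixed point.} Since $K$ is compact, Step 1 shows that
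\begin{equation}\label{uniform}
\|\gamma-\gamma_0\|_\infty\to0,\qquad |E|\to\frac{8\pi}3,\qquad \|T_V(u)-u_0\|_\infty\to0
\end{equation}
as $V\to0$, uniformly in $u\in K$. For small $V>0$, Lemma~\ref{lem:surface} applies by Proposition~\ref{prop:local}, so $\gamma$ has unit speed, and $T_V(u)$ is $3$-Lipschitz by Lemma~\ref{lem:potential}. Hence $T_V(K)\subset K$.

By Schauder's theorem \cite[Theorem~11.1]{GT}, a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point. Let $u_V$ be a fixed point of $T_V$. By Lemma~\ref{lem:surface},
\[
H_{\partial E_V}\circ\gamma=\lambda-Vu_V=\lambda-V\,U_{E_V}\circ\gamma,
\]
and by symmetry \eqref{main} holds on all of $\partial E_V$. Finally, $u_V=T_V(u_V)\to u_0$ by \eqref{uniform}. The asymptotics of $a$ then follow from Proposition~\ref{prop:local}(b) and \eqref{twelve}.
\end{proof}

\section{The shape of the solution}\label{sec:shape}

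From now on $Z,r,z,\theta,\gamma,\lambda,a$ and $s_*$ are the quantities associated with $E_V$, and all limits are taken as $V\to0$. We read off $C^2$ convergence from $Z$. Higher derivatives are controlled, at both scales, by the following estimate, whose proof is in Appendix~\ref{app}.

\begin{proposition}\label{prop:reg}
Let $E$ be a bounded domain with $C^2$ boundary that solves \eqref{main}, with $|E|\ge1$, $0<V\le1$ and $|\lambda|\le3$. Suppose that, in some Euclidean coordinates, $E$ coincides with $\{x_3<f(x')\}$ in the cylinder $D_\rho\times(-\rho,\rho)$, where $|f|\le\rho/2$ and $\|f\|_{C^2(D_\rho)}\le M$. Then $f$ is smooth, and
\[
\|f\|_{C^k(D_{\rho'})}\le C(k,M,\rho,\rho')\qquad\text{for all }k\ge2\text{ and }\rho'<\rho.
\]
\end{proposition}

In particular, $\partial E_V$ is smooth. Moreover, by the Arzel\`a--Ascoli theorem, if the boundaries of such solutions converge in $C^2_{\rm loc}(O)$, then they converge in $C^\infty_{\rm loc}(O)$.

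\subsection{The lobes}\label{sec:lobes}

For $s\in[s_*,\pi)$, Cauchy's mean value theorem and \eqref{XY} give a point $t\in(s,\pi)$ with
\[
\frac{Y(s)}{r(s)^2}=\frac{H(t)}2=1+O(V).
\]
Fix $\sigma\in(0,1)$. On $[\sigma,s_*]$ the function $|Z_0|$ is bounded away from zero, so $Y/r^2\to\operatorname{Im}Z_0/|Z_0|^2=1$ uniformly there as well. By \eqref{theta}, $\theta'\to1$ uniformly on $[\sigma,\pi]$. Since $\theta(\pi)=\pi$, it follows that $\theta(s)\to s$ in $C^1([\sigma,\pi])$, and hence $\gamma\to\gamma_0$ in $C^2([\sigma,\pi])$.

The surfaces generated by these arcs then converge in $C^2$. This includes the pole, because $\|g(|\cdot|)\|_{C^2}\le C\|g\|_{C^2}$ whenever $g'(0)=0$. The remaining arc $\gamma([0,\sigma])$ lies within distance $a+\sigma$ of the origin. As $\sigma$ is arbitrary, Proposition~\ref{prop:reg} yields
\begin{equation}\label{conv-sphere}
\partial E_V\to\partial E_0\qquad\text{in }C^\infty_{\rm loc}(\R^3\setminus\{0\}).
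\end{equation}

Next we show that the whole upper lobe is a normal graph. Put $c=z(s_*)$, so that $c\to1$, and introduce polar coordinates about $ce_3$ by
\[
r=(1+h)\sin\varphi,\qquad c-z=(1+h)\cos\varphi,\qquad 0<\varphi\le\pi.
\]
If $\nu=(z',0,-r')$ denotes the outer normal along $\gamma$, then
\[
(1+h)^2\varphi'=(\gamma-ce_3)\cdot\nu=rz'+(c-z)r'.
\]
The term $rz'=Y$ is positive on $[0,\pi)$. The term $(c-z)r'$ is nonnegative, because by Proposition~\ref{prop:local}(c) both factors change from positive to negative at $s_*$, and it is positive at $s=\pi$. So the lobe is transversal to the rays from $ce_3$, and $\varphi$ increases strictly from $\varphi(0)=\arctan(a/c)=O(V)$ to $\pi$. Therefore $\partial E_V\cap\{x_3>0\}$ is a smooth normal graph over $\partial B_1(ce_3)$ less the cap $\{\varphi\le\varphi(0)\}$. Its height $h=|\gamma-ce_3|-1$ tends to zero uniformly.

\subsection{The neck}

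Set $W(t)=Z(at)/a$. Then $W(0)=i$, and Proposition~\ref{prop:local}(a) gives
\[
W'(t)=Z'(at)=e^{2iat}+O(V).
\]
Hence $W\to t+i$ in $C^1([0,L])$ for every $L>0$. The meridian $t\mapsto\gamma(at)/a$ of $a^{-1}E_V$ starts at $(1,0,0)$. By \eqref{theta} its unit tangent, written as a complex number, is $W/|W|$. So it converges in $C^2([0,L])$ to
\[
t\mapsto\big(\sqrt{1+t^2},\,0,\,\operatorname{arsinh}t\big),
\]
the meridian of the standard catenoid. Since $z$ is increasing, the part with $t>L$ lies above the height $\operatorname{arsinh}L-o(1)$. As $L$ is arbitrary, $a^{-1}\partial E_V$ converges to the catenoid in $C^2_{\rm loc}(\R^3)$. The domain $a^{-1}E_V$ has volume at least $1$ and solves \eqref{main} with multiplier $a\lambda\to0$. Proposition~\ref{prop:reg} therefore applies and gives
\begin{equation}\label{conv-neck}
a^{-1}\partial E_V\to\{|x'|=\cosh x_3\}\qquad\text{in }C^\infty_{\rm loc}(\R^3).
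\end{equation}

\subsection{Completion of the proof}

Define
\[
R_V=\big(V/|E_V|\big)^{1/3},\qquad \Omega_V=R_VE_V,\qquad \ell_V=R_V\,a.
\]
The domain $\Omega_V$ has volume $V$ and solves \eqref{main}, so it solves \eqref{EL}. Its boundary is smooth and embedded, and has the required symmetries. It has a single neck by \eqref{XY} and Proposition~\ref{prop:local}(c). By \eqref{asymp},
\[
\frac{4\pi}3R_V^3=\frac V2\,(1+o(1)),\qquad
\ell_V=\Big(\frac{3V}{8\pi}\Big)^{1/3}\frac V{12}\,(1+o(1)).
\]
The first formula, together with \eqref{conv-sphere} and the graph property in Section~\ref{sec:lobes}, gives (1). The second formula is (3). Since $\ell_V^{-1}\Omega_V=a^{-1}E_V$, assertion (2) is \eqref{conv-neck}. Theorem~\ref{thm:main} is proved. \qed

\appendix

\section{Proof of Proposition \ref{prop:reg}}\label{app}

Regular solutions of \eqref{EL} are known to be smooth, and even analytic \cite{Julin}. We give the usual bootstrap in a form whose constants do not depend on the rest of $E$.

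Call a function on $D_\rho$ \emph{controlled in $C^k$} if it is of class $C^k$ and its $C^k$ norm on each $D_{\rho'}$, $\rho'<\rho$, is bounded in terms of $k,M,\rho,\rho'$. We use the same term for H\"older norms. By hypothesis $f$ is controlled in $C^2$. We assume that $f$ is controlled in $C^k$ for some $k\ge2$, and prove that it is controlled in $C^{k+1}$.

\smallskip
\noindent\textbf{Step 1. The potential.} We claim that $v(x')=U_E(x',f(x'))$ is controlled in $C^k$. Fix $0<\delta<\rho/2$ and let $x=(x',f(x'))$ with $x'\in D_{\rho-2\delta}$. Choose $\eta\in C_c^\infty(B_\delta(0))$ equal to $1$ near the origin, and split
\[
\frac1{|w|}=G(w)+\widetilde G(w),\qquad G(w)=\frac{\eta(w)}{|w|}.
\]
The function $\widetilde G$ and each of its derivatives are bounded on $\R^3$. The average $|E|^{-1}\int_E\widetilde G(y-\cdot)\,dy$ obeys the same bounds, so its contribution to $v$ is bounded in $C^k(D_{\rho-2\delta})$.

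For the other part, note that $B_\delta(x)$ lies in the cylinder. The substitution $y=(x'+\xi',f(x'+\xi')+\xi_3)$ has Jacobian one and gives
\[
\int_EG(y-x)\,dy=\int_{D_\delta\times(-\infty,0)}G(w)\,d\xi,
\qquad w=\big(\xi',\ \xi_3+f(x'+\xi')-f(x')\big).
\]
We have $|\xi|\le(1+M)|w|$. Hence the integrand vanishes for $|\xi|\ge(1+M)\delta$, and $|D^jG(w)|\le C|\xi|^{-1-j}$ for $j\le k$. By the induction hypothesis,
\[
|\partial_{x'}^\beta w|\le C|\xi|\quad\text{if }1\le|\beta|<k,
\qquad |\partial_{x'}^\beta w|\le C\quad\text{if }|\beta|=k.
\]
An $x'$-derivative of $G(w)$ of order at most $k$ is a sum of terms
\[
D^jG(w)\big[\partial_{x'}^{\beta_1}w,\dots,\partial_{x'}^{\beta_j}w\big],
\qquad |\beta_i|\ge1,\quad |\beta_1|+\dots+|\beta_j|\le k.
\]
Each of these is $O(|\xi|^{-1})$, except for those with $j=1$ and $|\beta_1|=k$, which are $O(|\xi|^{-2})$. Both bounds are locally integrable in $\R^3$, so we may differentiate $k$ times under the integral sign. Since $|E|\ge1$, the claim follows.

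\smallskip
\noindent\textbf{Step 2. The graph.} On the graph of $f$, equation \eqref{main} reads
\[
\sum_{i,j=1}^2A_{ij}\,\partial_{ij}f=Vv-\lambda,
\qquad
A_{ij}=\frac{(1+|\nabla f|^2)\delta_{ij}-\partial_if\,\partial_jf}{(1+|\nabla f|^2)^{3/2}}.
\]
We regard this as a linear equation, with ellipticity constants depending only on $M$. The interior Schauder estimates \cite[Theorems~6.2 and~6.17, Problem~6.1]{GT} state that if the coefficients and the right-hand side are of class $C^{m,1/2}$, $m\ge0$, then a $C^2$ solution is of class $C^{m+2,1/2}$. On smaller discs its norm is bounded in terms of the norms of these data, the ellipticity constants, the radii and the supremum of the solution.

Here the coefficients are controlled in $C^{k-1}$ and the right-hand side in $C^k$. The case $m=k-2$ shows that $f$ is controlled in $C^{k,1/2}$. The coefficients are then controlled in $C^{k-1,1/2}$, and the case $m=k-1$ shows that $f$ is controlled in $C^{k+1,1/2}$. This closes the induction. \qed

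\end{document}
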